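# Dynamic Effects of Persistent Shocks without Linearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a linear model with a serially correlated shock, local projections identify the total response to the shock. Distributed lag models, and local projections with leads, identify the response that holds later shocks fixed. We determine what these regressions identify when the outcome is nonlinear. Their possible values fill an explicit polytope, and the sharp bound on the error of the distributed lag coefficient is an optimal transport cost. That coefficient respects the sign of the true effect at all horizons if and only if the shock is serially independent or Gaussian. We also find the smallest worst-case error attainable by any estimator. It is a step function of the growth rate allowed for the kurtosis, and least squares attains it when shocks can be rare enough.

*JEL classification:* C14, C22, C32.

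## 1 Introduction

Many measures of macroeconomic shocks are serially correlated. A researcher who uses one must choose between two responses. The *total* response $\mathcal R(h)$ lets the shock follow its usual course after the impulse. The *direct* response $\mathcal R(h)^*$ holds its later values fixed. Alloza, Gonzalo and Sanz (2020, henceforth AGS) show that local projections (LPs) recover the first and distributed lag models (DLMs) the second, and that adding leads of the shock turns an LP into a DLM. Their propositions concern an outcome that is linear in an AR(1) shock.

This paper removes linearity and allows autoregressive shocks of any order. We first find the exact range of both sets of regression coefficients, jointly over horizons, under any compact convex restriction on the marginal effects. The results of AGS are the case in which this range is a single point. For an AR(1) shock with coefficient $\gamma\ge0$, suppose that the marginal effect of lag $k$ stays within $\ell_k$ of a constant $c_k$. Then the DLM coefficient at horizon $h$ misses $c_h$ by at most
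$$\ell_h+2(1-\gamma)\sum_{k=1}^h\gamma^k\ell_{h-k},$$
whatever the distribution of the innovations, and this bound is sharp. We then classify, horizon by horizon, the shock processes for which the DLM cannot reverse the sign of the direct effect.

These results leave open whether the error belongs to the regression or to the problem. We answer this by computing the asymptotic minimax error over all estimators. If the kurtosis of the innovations may be much larger than $\sqrt T$, though much smaller than the sample size $T$, nothing improves on the DLM. With a smaller kurtosis bound, a matching estimator is optimal. For AR(1) shocks, the DLM is optimal in all these regimes exactly when $0\le\gamma\le1/2$ or $\gamma+\dots+\gamma^r=1$ for some $r\ge2$.

The paper contributes to three lines of work. The first concerns the causal meaning of LPs (Jordà, 2005). Building on Yitzhaki (1996), Rambachan and Shephard (2021) and Kolesár and Plagborg-Møller (2025) show that an LP on an independent innovation is a convex average of total effects. This gives one of the two families of inequalities that define our polytope. We supply the other and prove that no further restriction holds. The Gaussian case is Stein's (1981) lemma. Carlson and Shephard (2026) distinguish total from direct effects in a nonparametric model.

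The second line concerns regressions with controls or several treatments. These need not be causal unless the treatment has a linear conditional mean given the other regressors (Blandhol et al., 2022; Goldsmith-Pinkham, Hull and Kolesár, 2024; Kolesár and Plagborg-Møller, 2025). De Chaisemartin and D'Haultfœuille (2023) discuss sign reversals in panel distributed lag regressions. We determine which autoregressions satisfy the linearity condition, and how large the error can be when it fails. The classification uses a functional equation of the kind studied by Kagan, Linnik and Rao (1973).

The third line is minimax estimation over convex classes of regression functions (Donoho, 1994; Armstrong and Kolesár, 2018), which treats the design as given. We also take the worst case over the distribution of the shock, and obtain the exact limiting error.

Our proofs use exchangeable pairs (Stein, 1986), reflections in the spirit of Eaton and Perlman (1977), and McShane's (1934) extension formula. The exceptional values of $\gamma$ come from the gaps between sums of powers studied by Erdős, Joó and Joó (1992).

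Section 2 gives an example. Section 3 states the results, Section 4 discusses their use, and Section 5 concludes. Proofs are in the appendix.

## 2 Implications of nonlinearity when shocks are serially correlated

Put a kink in the model of AGS:
$$y_t=\max\{x_t-\gamma,0\},\qquad x_t=\gamma x_{t-1}+\varepsilon_t,\qquad 0<\gamma<1.$$
Let $\varepsilon_t=\xi_t-\pi$, where the $\xi_t$ are independent Bernoulli variables with a small mean $\pi$. Thus shocks are rare events, as narrative shocks often are.

The LP coefficient at horizon $j$ is $\beta_j=E[y_t\mid\xi_{t-j}=1]-E[y_t\mid\xi_{t-j}=0]$. As $\pi\to0$, we have $\beta_0\to1-\gamma$ and $\beta_1\to0$. By equation (3) below, the DLM coefficient at horizon one is
$$\theta_1=\beta_1-\gamma\beta_0\to-\gamma(1-\gamma).$$
Yet the direct response at that horizon is zero, and no shock ever lowers the outcome. The regression values an inherited shock of size $\gamma$ at the slope measured from new shocks of size one. We will see that no model with slopes in $[0,1]$ produces a larger error.

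## 3 Theoretical framework

Fix a maximal horizon $H$. The data generating process is
$$y_t=f(x_t,\dots,x_{t-H};w_t),\qquad x_t=\sum_{r\ge1}\gamma_rx_{t-r}+\varepsilon_t.\tag{1}$$
The $\varepsilon_t$ are i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$. The state $w_t$ consists of the earlier shocks $x_{t-H-1},x_{t-H-2},\dots$ and the history of a stationary process $u_t$ that is independent of $\{\varepsilon_t\}$. We assume that $Ey_t^2<\infty$, that $\sum|\gamma_r|<\infty$, and that $1-\sum\gamma_rz^r\ne0$ for $|z|\le1$. We take the stationary solution $x_t=\sum_{j\ge0}\psi_j\varepsilon_{t-j}$, where $\psi_0=1$ and $\sum|\psi_j|<\infty$. As in AGS, the shock is strictly exogenous and its innovations are i.i.d.

Vectors are indexed by $0,\dots,H$, with unit vectors $e_j$ and Euclidean norm $|\cdot|$. Write $\mathbf x_t=(x_t,\dots,x_{t-H})'$ and $\boldsymbol\varepsilon_t=(\varepsilon_t,\dots,\varepsilon_{t-H})'$. Let $\Psi_{jk}=\psi_{j-k}$, with $\psi_j=0$ for $j<0$. Then
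$$\mathbf x_t=\Psi'\boldsymbol\varepsilon_t+\mathbf z_t,\tag{2}$$
where $\mathbf z_t$ is a function of $w_t$. The direct responses are $\mathcal R^*=\nabla_{\mathbf x}f$ and the total responses are $\mathcal R=\Psi\,\nabla_{\mathbf x}f$. Both may vary with the shocks and the state.

All population regressions include a constant and all lags of the shock. The LP coefficient $\beta_h$ is the coefficient on $x_t$ in the projection of $y_{t+h}$ on $x_t,x_{t-1},\dots$. The DLM coefficient $\theta_h$ is the coefficient on $x_{t-h}$ in the projection of $y_t$ on $x_t,x_{t-1},\dots$. An LP with $h$ leads is the DLM shifted in time, so it also gives $\theta_h$. Projecting on the orthogonal innovations and substituting $\varepsilon_t=x_t-\sum\gamma_rx_{t-r}$ yields
$$\beta=\sigma^{-2}E[y_t\boldsymbol\varepsilon_t],\qquad\theta=\Psi^{-1}\beta,\qquad\text{that is,}\quad\theta_h=\beta_h-\sum_{r=1}^h\gamma_r\beta_{h-r}.\tag{3}$$

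### 3.1 What DLMs and LPs identify

Let $K\subset\mathbb R^{H+1}$ be nonempty, compact and convex. We say that *the direct effects lie in $K$* if
$$f(\mathbf x;w)-f(\tilde{\mathbf x};w)\le\max_{k\in K}k'(\mathbf x-\tilde{\mathbf x})\qquad\text{for all }\mathbf x,\tilde{\mathbf x},w.$$
For differentiable $f$ this means $\nabla_{\mathbf x}f\in K$, but kinks are allowed. Define
$$s(v)=\max_{k\in K}v'\Psi k,\qquad\mathcal P(\mathcal V)=\{b:\ v'b\le s(v)\text{ for all }v\in\mathcal V\},$$
$$\mathcal V_{\rm all}=\{\pm e_i\}\cup\{e_i-e_j\},\qquad\mathcal V_{\rm sym}=\mathcal V_{\rm all}\cup\{\pm(e_i+e_j)\}.$$

**Proposition 1.** *Consider all models of the form (1) with given $\{\gamma_r\}$ and direct effects in $K$.*

*(i) Every such model has $\beta\in\mathcal P(\mathcal V_{\rm all})$, and hence $\theta\in\Psi^{-1}\mathcal P(\mathcal V_{\rm all})$. Conversely, every point in the relative interior of $\mathcal P(\mathcal V_{\rm all})$ is the vector $\beta$ of such a model, with $f$ not depending on $w_t$.*

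*(ii) If the innovations are required to be symmetric, both statements hold with $\mathcal V_{\rm sym}$ in place of $\mathcal V_{\rm all}$.*

*(iii) If the innovations are Gaussian, the attainable values of $\beta$ and $\theta$ are exactly $\Psi K$ and $K$.*

*Proof.* See Appendix A.1.

When $K$ is a point, the proposition gives $\theta=\mathcal R^*$ and $\beta=\mathcal R$. Together with (3), this contains Propositions 1–3 of AGS, for regressions that include lags. In general, each LP coefficient lies in the range of the corresponding total response, and so does each difference of two LP coefficients. Nothing else holds without further assumptions. The DLM uses another linear combination, which is the source of its error.

From now on fix a horizon $h\ge1$, set $H=h$, and write
$$a=e_h-\sum_{r=1}^h\gamma_re_{h-r},\qquad\text{so that}\quad\theta_h=a'\beta\quad\text{and}\quad\Psi'a=e_h.$$
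Consider the box
$$K=\prod_{k=0}^h[c_k-\ell_k,\,c_k+\ell_k].\tag{4}$$
The numbers $\ell_k\ge0$ measure the departure from linearity. If $\ell_h=0$, the direct response $\mathcal R(h)^*$ is the constant $c_h$.

Define the seminorm $\|v\|=\sum_k\ell_k|(\Psi'v)_k|$. For a finite set $\mathcal V=-\mathcal V$ containing the $e_j$, put
$$\mathcal B(\mathcal V)=\max\{a'b:\ |v'b|\le\|v\|\ \ \forall v\in\mathcal V\}=\min\Big\{\sum_{v\in\mathcal V}\lambda_v\|v\|:\ \lambda\ge0,\ \sum_{v\in\mathcal V}\lambda_vv=a\Big\}.\tag{5}$$
The equality is linear programming duality. For $\mathcal V_{\rm all}$, the minimum is a transport problem on the points $0,e_0,\dots,e_h$. Write $\mathcal B_h=\mathcal B(\mathcal V_{\rm all})$.

**Corollary 1.** *Under (4), the supremum of $|\theta_h-c_h|$ over all models is $\mathcal B_h$. If all $\gamma_r\ge0$ and $\Gamma=\sum_{r\le h}\gamma_r$, then*
$$\mathcal B_h=\sum_{k=0}^h\ell_{h-k}\Big[(1-\Gamma)\psi_k+\sum_{r=1}^h\gamma_r|\psi_k-\psi_{k-r}|\Big].$$
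*For an AR(1) shock with coefficient $\gamma$, let $S_h=\sum_{k=1}^h|\gamma|^k\ell_{h-k}$. Then*
$$\mathcal B_h=\ell_h+2(1-\gamma)S_h\quad\text{if }\gamma\ge0,\qquad\mathcal B_h=\ell_h+2S_h\quad\text{if }\gamma<0.$$

*Proof.* See Appendix A.2.

### 3.2 When the correction for persistence remains causal

Now fix the distribution of the innovations and drop the restriction to $K$. Call $\theta_h$ *sign-preserving* if $\theta_h\ge0$ in every model (1) in which $f$ is nondecreasing in $x_{t-h}$. In particular, $\theta_h$ must then vanish whenever $x_{t-h}$ has no direct effect.

**Proposition 2.** *The coefficient $\theta_h$ is sign-preserving if and only if one of the following holds:*

*(a) $\gamma_1=\dots=\gamma_h=0$;*

*(b) the innovations are Gaussian;*

*(c) exactly one of $\gamma_1,\dots,\gamma_h$ is nonzero, and either it equals $1$, or it equals $-1$ and $E[\varepsilon_1+\varepsilon_2\mid\varepsilon_1-\varepsilon_2]=0$.*

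*Consequently, the DLM is sign-preserving at all horizons if and only if the shock is serially independent or Gaussian.*

*Proof.* See Appendix A.3.

### 3.3 The smallest error attainable by any estimator

Let the shock be an AR($p$) process with fixed coefficients. We observe $y_1,\dots,y_T$ and $x_{1-h-p},\dots,x_T$. Fix $\ell$, a constant $M>0$, and a sequence $\kappa_T\ge1$. Let $\mathcal M_T$ be the class of models (1) that satisfy (4), with the unknown vector $c$ as part of the model, and
$$E\varepsilon_t^2=1,\qquad E\varepsilon_t^4\le\kappa_T,\qquad Ey_t^2\le M.$$
The *worst-case error* of a sequence of estimators $\hat c_T$ is
$$\inf\Big\{B:\ \sup_{\mathcal M_T}P(|\hat c_T-c_h|>B)\to0\Big\}.$$

For $m\in\{1,\dots,h+1\}$, let $A_m$ be the set of vectors in $\{0,1\}^{h+1}$ with at most $m$ ones. Put
$$\mathcal V_m=A_m-A_m,\qquad\mathcal B_{h,m}=\mathcal B(\mathcal V_m).$$
Then $\mathcal B_h=\mathcal B_{h,1}\ge\dots\ge\mathcal B_{h,h+1}$. We say that $\kappa_T$ is *in regime $m$* if $\kappa_T^m/T\to0$ and, when $m\le h$, also $\kappa_T^{m+1}/T\to\infty$. Bounded kurtosis is in regime $h+1$.

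**Proposition 3.** *(i) If $\kappa_T/T\to0$, the OLS coefficient on $x_{t-h}$ in the regression of $y_t$ on $1,x_t,\dots,x_{t-h-p}$ has worst-case error at most $\mathcal B_h$. Equality holds if also $\kappa_T\to\infty$.*

*(ii) In regime $m$, the infimum of the worst-case error over all estimators is $\mathcal B_{h,m}$. The lower bound applies even to estimators that know the autoregressive coefficients and the innovation distribution. The upper bound uses neither.*

*In particular, the DLM is minimax in regime 1.*

*Proof.* See Appendix A.4.

The intuition is as follows. Events with probability $1/\kappa_T$ appear in the sample in clusters of size $m$, but not of size $m+1$. Comparing windows with different patterns of events measures the response along the directions in $\mathcal V_m$. The best estimator assembles $a$ from these directions at the least cost. For an AR(1) shock we can say exactly when clusters are of no help.

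**Proposition 4.** *Let $p=1$ and $|\gamma|<1$. Then $\mathcal B_{h,m}=\mathcal B_h$ for all $h$, $m$ and $\ell$ if and only if*
$$0\le\gamma\le\tfrac12\qquad\text{or}\qquad\gamma+\gamma^2+\dots+\gamma^r=1\ \text{ for some }r\ge2.$$

*Proof.* See Appendix A.5.

### 3.4 Examples

Take $h=1$, $\ell_1=0$ and $\ell_0=1$. With $\gamma=0.2$, the value in the simulations of AGS, the sharp bound is $0.32$. No estimator improves on it in any regime. With $\gamma=-0.8$, the bound for the DLM is $1.6$. In regime 2, matching lowers it to at most $0.32$, by inequality (A.4).

The example of Section 2 has $c_0=\ell_0=1/2$ and $c_1=\ell_1=0$. It therefore attains $\mathcal B_1=\gamma(1-\gamma)$ in the limit.

## 4 Discussion: Guidance for applied work

The two responses are not equally robust to nonlinearity.

| Target | Method | Guarantee |
|---|---|---|
| Total response | LP with lags | Always within the range of true total effects |
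| Direct response, Gaussian or i.i.d. shock | DLM, or LP with leads | Always within the range of true direct effects |
| Direct response, any shock in (1) | DLM, or LP with leads | Within $\mathcal B_h$ of $c_h$ |

A researcher who reports direct responses can therefore also report $\mathcal B_h$ for plausible values of $\ell$. This needs only the autoregression of the shock and a small linear program.

Leads remove the linear part of the persistence effect, but they can amplify the nonlinear part. Suppose the shock is AR(1) with $\gamma>0$, and $c_k=0$ for $k<h$. The plain LP then misses $c_h$ by at most $\|e_h\|=\ell_h+S_h$. With leads the sharp bound is $\ell_h+2(1-\gamma)S_h$, which is larger when $\gamma<1/2$ and $S_h>0$. This is consistent with Proposition 4, where $c$ is unknown.

Finally, a test for serial correlation does not settle the matter, because independence of the innovations cannot be weakened to zero correlation. Let $\eta_t$ be independent fair signs, $x_t=\eta_t(2+\eta_{t-1})$ and $y_t=|x_t|$. The shock is a martingale difference and the direct response at horizon one is zero. Both regressions give $2/5$.

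## 5 Conclusions

Without linearity, LPs still measure total responses, but DLMs and LPs with leads generally do not measure direct ones. We have given the exact range of their coefficients, the exact conditions under which the DLM preserves signs, and the least error that any estimator can guarantee. Proposition 3(ii) does not cover the boundaries between regimes, where $\kappa_T^m$ is of order $T$. We have also not treated feedback from the outcome to the shock.

## Appendix A: Proofs

Let $n=H+1$, and let $\mathcal F_t$ be generated by the whole process $u$ and by $\varepsilon_t,\varepsilon_{t-1},\dots$. Put $F_t(\zeta)=f(\Psi'\zeta+\mathbf z_t;w_t)$. Then $y_t=F_t(\boldsymbol\varepsilon_t)$, the function $F_t$ is $\mathcal F_{t-n}$-measurable, and $\boldsymbol\varepsilon_t$ is independent of $\mathcal F_{t-n}$.

### A.1 Proof of Proposition 1

*Inclusions.* Condition on $\mathcal F_{t-n}$, drop the time index, and let $\bar\beta=\sigma^{-2}E[F(\boldsymbol\varepsilon)\boldsymbol\varepsilon]$ under this conditioning. By assumption, $F(\zeta)-F(\tilde\zeta)\le s(\zeta-\tilde\zeta)$.

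Given $v\neq0$, we construct an exchangeable pair $(\boldsymbol\varepsilon,\tilde{\boldsymbol\varepsilon})$ with $\boldsymbol\varepsilon-\tilde{\boldsymbol\varepsilon}=Dv$ for a scalar $D$.

- If $v=\pm e_j$, replace coordinate $j$ by an independent copy.
- Otherwise, use the reflection given by $D=2v'\boldsymbol\varepsilon/|v|^2$. For $v=e_i-e_j$ it swaps two coordinates, so it preserves the law of $\boldsymbol\varepsilon$. For $v=\pm(e_i+e_j)$ it preserves the law if the innovations are symmetric. For Gaussian innovations it does so for every $v$.

In each case $E[DF(\boldsymbol\varepsilon)]=\tfrac12E[D^2]\,v'\bar\beta$. Exchanging the pair changes the sign of $D$, so
$$E[DF(\boldsymbol\varepsilon)]=\tfrac12E\big[D\{F(\boldsymbol\varepsilon)-F(\tilde{\boldsymbol\varepsilon})\}\big]\le\tfrac12E[D^2]\,s(v).$$
The inequality holds pointwise for either sign of $D$. Hence $v'\bar\beta\le s(v)$, and taking expectations gives $v'\beta\le s(v)$. This proves the inclusions. In the Gaussian case the resulting set is $\Psi K$, and linear models attain all of it.

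*Sharpness.* Let $A$ be a finite set, and suppose that $b'(\alpha-\tilde\alpha)\le s(\alpha-\tilde\alpha)$ for all $\alpha,\tilde\alpha\in A$. Since $s$ is subadditive and $s(0)=0$, the function
$$G(\zeta)=\min_{\alpha\in A}\{b'\alpha+s(\zeta-\alpha)\}\tag{A.1}$$
satisfies $G(\zeta)-G(\tilde\zeta)\le s(\zeta-\tilde\zeta)$ everywhere, and $G(\alpha)=b'\alpha$ on $A$.

For (i), take $b\in\mathcal P(\mathcal V_{\rm all})$ and $A=\{0,e_0,\dots,e_H\}$. The function $f(\mathbf x)=G((\Psi')^{-1}\mathbf x)$ has direct effects in $K$. Let $\varepsilon_t=\xi_t-\pi$, with $\xi_t$ i.i.d. Bernoulli($\pi$). Then
$$\beta_j=E[y_t\mid\xi_{t-j}=1]-E[y_t\mid\xi_{t-j}=0].$$
As $\pi\to0$ we have $E|\varepsilon_t|\to0$, so the contribution of all other innovations to $\mathbf x_t$ vanishes in $L^1$. Since $G$ is Lipschitz, $\beta_j\to G(e_j)-G(0)=b_j$.

For (ii), take $A=\{0,\pm e_0,\dots,\pm e_H\}$. Let $\varepsilon_t$ equal $\pm1$ with probability $\pi/2$ each, and zero otherwise. The same argument gives $\beta_j\to\frac12\{G(e_j)-G(-e_j)\}=b_j$.

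Finally, for fixed $\pi$ the attainable vectors form a convex subset of $\mathcal P$, because $f$ ranges over a convex set. A point in the relative interior of $\mathcal P$ lies in the relative interior of a simplex in $\mathcal P$ of the same dimension. For small $\pi$, attainable vectors approximate the vertices closely enough that their convex hull contains the point. ∎

### A.2 Proof of Corollary 1

Under (4), $s(v)=v'\Psi c+\|v\|$ and $\theta_h-c_h=a'(\beta-\Psi c)$. Proposition 1 and (5) give the first claim.

If all $\gamma_r\ge0$, then $\Gamma<1$, $\psi_k\ge0$, and
$$a=(1-\Gamma)e_h+\sum_{r=1}^h\gamma_r(e_h-e_{h-r}).$$
This representation has cost $(1-\Gamma)\|e_h\|+\sum_r\gamma_r\|e_h-e_{h-r}\|$. The vector $b_j=\|e_h\|-\|e_h-e_j\|$ is feasible in (5) by the triangle inequality, and $a'b$ equals this cost. Expanding the seminorms gives the formula. Setting $\psi_k=\gamma^k$ gives the AR(1) case.

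For an AR(1) with $\gamma<0$, we have $a=e_h+|\gamma|e_{h-1}$, with cost $\ell_h+2S_h$. The feasible vector $b_j=\|e_j\|$ attains it. ∎

### A.3 Proof of Proposition 2

Let $\rho=a'\boldsymbol\varepsilon_t$ and $\boldsymbol\varepsilon^\perp=\boldsymbol\varepsilon_t-\rho a/|a|^2$, so that $\sigma^2\theta_h=E[\rho y_t]$. Since $\Psi'a=e_h$, moving $\boldsymbol\varepsilon_t$ along $a$ changes only $x_{t-h}$. We first show that $\theta_h$ is sign-preserving if and only if
$$E[\rho\mid\boldsymbol\varepsilon^\perp]=0.\tag{A.2}$$

Suppose (A.2) holds. Conditional on $\boldsymbol\varepsilon^\perp$ and $\mathcal F_{t-n}$, the variable $\rho y_t$ has the same mean as $\rho\{F_t(\boldsymbol\varepsilon^\perp+\rho a/|a|^2)-F_t(\boldsymbol\varepsilon^\perp)\}$. This is nonnegative when $f$ is nondecreasing in $x_{t-h}$.

Conversely, let $\zeta'a=0$. By (2), the outcomes $\pm\cos(\zeta'\boldsymbol\varepsilon_t)$ and $\pm\sin(\zeta'\boldsymbol\varepsilon_t)$ are functions of $(\mathbf x_t,w_t)$ that do not depend on $x_{t-h}$. Sign preservation forces $E[\rho\exp(\mathrm i\zeta'\boldsymbol\varepsilon_t)]=0$ for all such $\zeta$, which is (A.2).

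Condition (A.2) holds by independence in cases (a) and (b). If the only nonzero coefficient is $1$, it reads $E[\varepsilon_1-\varepsilon_2\mid\varepsilon_1+\varepsilon_2]=0$, which holds by exchangeability. If the only nonzero coefficient is $-1$, it is the condition stated in (c).

It remains to show that in all other cases (A.2) implies Gaussianity. Let $\varphi$ be the characteristic function of $\varepsilon_t$. Near zero, $\chi=\varphi'/\varphi$ is continuously differentiable, with $\chi(0)=0$ and $\chi'(0)=-\sigma^2$. By (A.2), $\sum_ja_j\chi(\zeta_j)=0$ for all small $\zeta\perp a$. Differentiating along $a_je_i-a_ie_j$ gives
$$\chi'(\zeta_i)=\chi'(\zeta_j)\qquad\text{whenever }a_ia_j\ne0.$$

If $a$ has three or more nonzero entries, we may take $\zeta_j=0$ and any small $\zeta_i$. So $\chi'$ is constant near zero. If the only nonzero entries are $1$ and $-\gamma_r$, then $\chi'(\gamma_rz)=\chi'(z)$ for small $z$. When $|\gamma_r|\ne1$, iterating toward zero again shows that $\chi'$ is constant. Thus $\varphi(z)=\exp(-\sigma^2z^2/2)$ near zero. The innovation then has Gaussian moments, and so is Gaussian.

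Finally, if (c) held for all large $h$, then $1-\sum\gamma_rz^r$ would be of the form $1\pm z^r$, which vanishes on the unit circle. This gives the last claim. ∎

### A.4 Proof of Proposition 3

Write $\kappa=\kappa_T$. Constants $C$ depend only on $h$, $\ell$, $M$ and the autoregression. All stochastic orders are uniform over $\mathcal M_T$.

**Lower bound in (ii).** Let $b$ attain the maximum in (5) for $\mathcal V_m$. Define $G$ by (A.1), with $A=A_m$ and $\|\cdot\|$ in place of $s$. Set $\pi=1/(1+\kappa)$ and $\varsigma^2=\pi(1-\pi)$, and let $\varepsilon_t=(\xi_t-\pi)/\varsigma$, with $\xi_t$ i.i.d. Bernoulli($\pi$). Then $E\varepsilon_t^4=\varsigma^{-2}-3\le\kappa$. Consider the two outcomes
$$y_t^\pm=\pm\varsigma^{-1}\{b'\boldsymbol\xi_t-G(\boldsymbol\xi_t)\},\qquad\boldsymbol\xi_t=\pi\mathbf 1+\varsigma(\Psi')^{-1}(\mathbf x_t-\mathbf z_t).\tag{A.3}$$
They satisfy (4) with $c=\pm\Psi^{-1}b$, so $c_h=\pm\mathcal B_{h,m}$. Both vanish when $\boldsymbol\xi_t\in A_m$.

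If $m=h+1$, they vanish at every date. If $m\le h$, then $E(y_t^\pm)^2\le C\pi^m\to0$, and they vanish throughout the sample except with probability at most $CT\pi^{m+1}\to0$. So both models lie in $\mathcal M_T$ for large $T$, and they generate the same data with probability tending to one. In one of them, any given estimator errs by at least $\mathcal B_{h,m}$ with probability at least $1/2-o(1)$.

**Preliminaries for the upper bounds.** We have $|\beta_j|\le\sqrt M$ and, by Proposition 1, $|\beta_j-(\Psi c)_j|\le\|e_j\|$. Hence $|c|\le C$. It follows that $F_t$ is $C$-Lipschitz and that $EF_t(0)^2\le C$.

For any $i$ and $j$, the sample mean of $\varepsilon_{t-i}\varepsilon_{t-j}$ has variance at most $\kappa/T$. By Minkowski's inequality and $\sum|\psi_j|<\infty$, the sample first and second moments of the shocks converge to their population values when $\kappa/T\to0$.

We also use the following fact. If $U_t$ is $\mathcal F_t$-measurable and $E[U_t\mid\mathcal F_{t-n}]=0$, then terms at least $n$ dates apart are uncorrelated, so
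$$E\Big(\sum_tU_t\Big)^2\le2n\sum_tEU_t^2.\tag{$*$}$$

**Proof of (i).** The regressors span the same space as $\boldsymbol\varepsilon_t$ and $(1,x_{t-h-1},\dots,x_{t-h-p})$. In this basis the sample Gram matrix converges to a fixed nonsingular block diagonal matrix whose first block is the identity. The sample cross moments with $y_t$ are $O_P(1)$. Hence the estimator equals $T^{-1}\sum_ty_ta'\boldsymbol\varepsilon_t+o_P(1)$.

The inclusions in A.1 were proved conditionally on $\mathcal F_{t-n}$, so $|E[y_ta'\boldsymbol\varepsilon_t\mid\mathcal F_{t-n}]-c_h|\le\mathcal B_h$. Also $E(y_ta'\boldsymbol\varepsilon_t)^2\le C\kappa$, because $|y_t|\le|F_t(0)|+C|\boldsymbol\varepsilon_t|$. By $(*)$, the error is at most $\mathcal B_h+o_P(1)$.

If $\kappa\to\infty$, take $y_t^+$ from (A.3) with $m=1$ and a small fixed $\pi$. This model eventually lies in $\mathcal M_T$. It has $c_h=\mathcal B_h$ and $|\theta_h|\le C\sqrt\pi$, and OLS converges to $\theta_h$ by the ergodic theorem. Letting $\pi\to0$ gives equality.

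**Upper bound in (ii).** Part (i) covers $m=1$. Let $m\ge2$, so that $\kappa^2/T\to0$. Fix $\eta\in(0,1)$. Positive constants $k_\eta$ may depend on $\eta$, but $C$ does not.

*Step 1: two locations with enough mass.* For $|\mu|\le2$ and $1/2\le|\Delta|\le18\sqrt\kappa$, define
$$\tau_0(z)=\Big(1-\frac{|z-\mu|}{\eta}\Big)_+,\qquad\tau_1(z)=\Big(1-\frac{|z-\mu-\Delta|}{\eta|\Delta|}\Big)_+,$$
and let $q_i=E\tau_i(\varepsilon_t)^2$. Both functions are $(2/\eta)$-Lipschitz. Since $P(|\varepsilon_t|\le2)\ge3/4$, some $\mu$ has $q_0\ge k_\eta$.

For any $|\mu|\le2$, the variable $Z=\varepsilon_t-\mu$ has $EZ^2\ge1$ and $EZ^4\le81\kappa$. Therefore
$$E\big[Z^2\,1\{1/2\le|Z|\le18\sqrt\kappa\}\big]\ge1/2.$$
Cover this range by the intervals with endpoints $\Delta_i$ and $(1+\eta/2)\Delta_i$, where $\Delta_i=\pm\frac12(1+\eta/2)^i$ and $|\Delta_i|\le18\sqrt\kappa$. Since $\sum\Delta_i^2\le\kappa/k_\eta$, one interval has probability at least $k_\eta/\kappa$. With $\Delta=\Delta_i$ we have $\tau_1\ge1/2$ on it. So for every $\mu$, some $\Delta$ has $q_1\ge k_\eta/\kappa$.

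*Step 2: finding the locations.* Estimate the autoregression by OLS on dates up to $N=\lfloor T/2\rfloor$, and compute residuals $\hat\varepsilon_t$ at all dates. The variables $x_{t-r}\varepsilon_t$ are martingale differences with bounded variance. Hence $\hat\gamma-\gamma=O_P(T^{-1/2})$ and
$$\sum_{t=1}^T(\hat\varepsilon_t-\varepsilon_t)^2=O_P(1).$$
Choose $\mu$, and then $\Delta$, to maximize the averages of $\tau_0(\hat\varepsilon_t)^2$ and $\tau_1(\hat\varepsilon_t)^2$ over $1\le t\le N$.

These averages are within $O_P(T^{-1/2})$ of $q_0$ and $q_1$, uniformly in $(\mu,\Delta)$. Indeed, the Lipschitz bound controls the effect of using residuals. Moreover, each $\tau_i^2$ has total variation 2, and the empirical distribution function is uniformly within $O_P(T^{-1/2})$ of the true one, by the Dvoretzky–Kiefer–Wolfowitz inequality.

As $T^{-1/2}=o(1/\kappa)$, the chosen values satisfy $q_0\ge k_\eta$ and $q_1\ge k_\eta/\kappa$ with probability tending to one. They are $\mathcal F_N$-measurable, and we work on this event.

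*Step 3: matching.* Sums now run over $N+n\le t\le T$. For $\alpha\in A_m$, put $\omega_t=\prod_j\tau_{\alpha_j}(\varepsilon_{t-j})$, and define $\hat\omega_t$ likewise from the residuals. Let $L=(T/\kappa^m)^{1/4}$, which tends to infinity, and let $[\cdot]_L$ denote projection onto $[-L,L]$. Define
$$\hat Y_\alpha=\frac{\sum_t\hat\omega_t^2[y_t/\Delta]_L}{\sum_t\hat\omega_t^2},\qquad Y_{t,\alpha}=\frac{F_t(\mu\mathbf 1+\Delta\alpha)}{\Delta}.$$
The variable $Y_{t,\alpha}$ is $\mathcal F_{t-n}$-measurable, and $|Y_{t,\alpha}|\le2|F_t(0)|+C$. Whenever $\omega_t>0$, we have $|y_t/\Delta-Y_{t,\alpha}|\le C\eta$.

Let $q_\alpha=E[\omega_t^2\mid\mathcal F_{t-n}]=\prod_jq_{\alpha_j}$. Then $\nu=\sum_tq_\alpha\ge k_\eta L^4$. Applying $(*)$ conditionally on $\mathcal F_N$ gives
$$\sum_t\omega_t^2=\nu+O_P(\sqrt\nu),\qquad\sum_t(\omega_t^2-q_\alpha)[Y_{t,\alpha}]_L=O_P(L\sqrt\nu).$$
Next, $\sum_t(\hat\omega_t-\omega_t)^2=O_P(1)$, so the Cauchy–Schwarz inequality gives $\sum_t|\hat\omega_t^2-\omega_t^2|=O_P(\sqrt\nu)$. Finally, $|[Y]_L-Y|\le Y^2/L$ and $L/\sqrt\nu\to0$. Writing $\bar Y_\alpha$ for the time average of $Y_{t,\alpha}$, we obtain
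$$|\hat Y_\alpha-\bar Y_\alpha|\le C\eta+o_P(1).$$

For $v\in\mathcal V_m$, the positive and negative parts $v^+$ and $v^-$ belong to $A_m$. By (4),
$$|\bar Y_{v^+}-\bar Y_{v^-}-v'\Psi c|\le\|v\|.$$

*Step 4: combining the comparisons.* Let $\hat\lambda$ be a basic optimal solution of the minimization in (5) for $\mathcal V_m$, computed at $\hat\gamma$, with right-hand side $\hat a$. There are finitely many bases, so $\sum_v\hat\lambda_v\le C|\hat a|$.

An optimal solution at $\gamma$ becomes feasible at $\hat\gamma$ after adding $o_P(1)$ multiples of the vectors $\pm e_j$. The costs $\|v\|$ are continuous in $\gamma$. Hence $\sum_v\hat\lambda_v\|v\|\le\mathcal B_{h,m}+o_P(1)$. Define
$$\hat c_T=\sum_{v\in\mathcal V_m}\hat\lambda_v(\hat Y_{v^+}-\hat Y_{v^-}).$$
Since $\hat a'\Psi c=c_h+o_P(1)$, Step 3 gives $|\hat c_T-c_h|\le\mathcal B_{h,m}+C\eta+o_P(1)$. As $\eta$ is arbitrary, the proof is complete. ∎

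### A.5 Proof of Proposition 4

If $\gamma=0$, the vector $b=\ell_he_h$ is feasible for every $m$ and attains $\mathcal B_h=\ell_h$. If $\gamma<0$, write $a=(1-|\gamma|)e_h+|\gamma|(e_h+e_{h-1})$. This gives
$$\mathcal B_{h,2}\le\ell_h+2(1-|\gamma|)S_h,\tag{A.4}$$
which is less than $\mathcal B_h$ whenever $S_h>0$.

Now let $0<\gamma<1$ and $q=1/\gamma$. Then
$$\|v\|=\sum_{k=0}^h\ell_{h-k}\gamma^k\Big|\sum_{i=0}^kq^iv_{h-i}\Big|.$$
Put $P_i=q^i-\sum_{j<i}q^j=q^i(1-\gamma-\dots-\gamma^i)$. Note that $P_0=1$ and $P_{i+1}=qP_i-1$.

*Sufficiency.* It is enough to find numbers $d_i$ with $d_0=1$, $d_1=2-q$, and
$$\Big|\sum_id_ig_i\Big|\le\Big|\sum_iq^ig_i\Big|\quad\text{for all finitely supported }g\text{ with }g_i\in\{0,\pm1\}.\tag{A.5}$$
Indeed, the vector $b_{h-i}=d_i\sum_{k=i}^h\ell_{h-k}\gamma^k$ is then feasible for $\mathcal V_{h+1}$, and $a'b=\ell_h+2(1-\gamma)S_h=\mathcal B_h$.

Let $r$ be the integer with $P_r=0$, or $r=\infty$ if $\gamma\le1/2$. Then $P_i>0$ for $i<r$. For $i<r$, define $d_i$ by prescribing $Q_i=d_i-\sum_{j<i}d_j$ as follows:
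$$Q_0=1,\qquad Q_1=-P_1,\qquad Q_i=0\quad(2\le i<r).$$
Thus $d_0=1$, $d_1=2-q$ and $|Q_i|\le P_i$. If $r<\infty$, continue with $d_{i+r}=d_{i+r-1}+\dots+d_i$. The powers $q^i$ satisfy the same recursion.

Give each finitely supported binary word $g$, written with its highest digit first, the two values $\sum q^ig_i$ and $\sum d_ig_i$. Replacing a block $01^r$ by $10^r$ preserves both values and reduces the number of ones. So we may restrict attention to words without $r$ consecutive ones.

List these words in lexicographic order. Consecutive words share a prefix and end in $0W_j$ and $10^j$, where $W_j$ consists of the first $j$ letters of $(1^{r-1}0)^\infty$. When $r=\infty$, this means $W_j=1^j$. By the recursion, the two values change by $P_i$ and $Q_i$, where $i=j\bmod r$, or $i=j$ when $r=\infty$. Summing these changes between any two words, and using $|Q_i|\le P_i$, proves (A.5).

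*Necessity.* Suppose that $\gamma>1/2$ and that no $P_r$ vanishes. There is a last $i\ge1$ with $P_i>0$, and $P_{i+1}<0$ gives $P_i<1/q$. Thus $D=q^2P_i$ lies in $(0,q)$. It is a sum $\sum_{j=2}^{i+2}q^jg_j$ with $g_j=\pm1$.

Take $h=i+2$, $\ell_0=1$, and $\ell_k=0$ for $k\ge1$. Suppose that $\mathcal B_{h,h+1}=\mathcal B_h$, let $b$ be optimal, and put $d_j=\gamma^{-h}b_{h-j}$. Then (A.5) holds for digits in positions $0,\dots,h$, and
$$(1-\gamma)d_0+\gamma(d_0-d_1)=2(1-\gamma).$$
Since $d_0\le1$ and $d_0-d_1\le q-1$, both must be equalities. Hence $2d_0-d_1=q$. With $\tilde D=\sum_{j=2}^hd_jg_j$, two more instances of (A.5) give
$$q=(\tilde D+d_0-d_1)+(d_0-\tilde D)\le|D+1-q|+|1-D|.$$
The right side is convex in $D$. It equals $q$ at $D=0$ and at $D=q$, and it equals $2-q<q$ at $D=1$. It is therefore strictly less than $q$ on $(0,q)$, a contradiction. ∎
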